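\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Step}[1]{\medskip\noindent {\it Step #1.}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\uU}{\mathbf{U}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\veps}{\varepsilon}
\newcommand{\quo}[1]{\overline{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rank}{rank}
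\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}

\title[Grothendieck--Serre for Unitary Groups]{A Short Proof of the Grothendieck--Serre Conjecture for Unitary Groups in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\sigma)$ be an Azumaya algebra with involution over a regular semilocal domain $R$ in which $2$ is a unit. Bayer-Fluckiger, First and Parimala proved the Grothendieck--Serre conjecture for the unitary group of $(A,\sigma)$ when $\dim R=2$, and when $\dim R\leq 4$ and $A$ has odd index. We give a short proof of their theorem which uses no Gersten--Witt complex. In dimension $2$, a Lagrangian is produced by repeatedly modifying a lattice along one regular divisor. The case of odd index comes down to quadratic forms, for which we also give a direct argument.
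\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a regular semilocal domain and let $F$ be its fraction field. The following conjecture, usually stated for local rings, goes back to questions asked by Serre and Grothendieck in 1958.

\begin{cnj}[Grothendieck--Serre]
A torsor under a reductive group scheme over $R$ which has an $F$-point has an $R$-point.
\end{cnj}

Fedorov and Panin \cite{FP}, \cite{Panin} settled the case of rings containing a field, and a recent preprint of Liu \cite{Liu} treats all unramified regular local rings. This paper concerns a theorem of Bayer-Fluckiger, First and Parimala \cite{BFP}, in which $R$ is allowed to be ramified.

\begin{thm}[Theorem~\ref{TH:GS}]\label{TH:main}
Let $R$ be a regular semilocal domain with $2\in R^\times$ and with fraction field $F$. Let $(A,\sigma)$ be an Azumaya $R$-algebra with involution, and assume that either
\begin{enumerate}[label=(\arabic*)]
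\item $\dim R\leq 2$, or
\item $\dim R\leq 4$ and $\ind A$ is odd.
\end{enumerate}
If $G$ is the unitary group scheme $\uU(A,\sigma)$ or its neutral component $\uU^0(A,\sigma)$, then the kernel of $\HH^1_{\et}(R,G)\to\HH^1_{\et}(F,G)$ is trivial.
\end{thm}

The proof in \cite{BFP} constructs a Gersten--Witt complex for $(A,\sigma)$, shows that it is compatible with First's $8$-periodic exact sequence \cite{First_octagon}, and proves its exactness by induction on $\deg A$. The induction starts from the exactness theorem of Balmer, Preeti and Walter \cite{BW}, \cite{BP}. We prove Theorem~\ref{TH:main} without any of these ingredients. Beyond basic commutative and homological algebra, we quote only Witt cancellation, hermitian Morita theory and classical facts about Azumaya algebras. The exactness of the Gersten--Witt complex and purity for Witt groups are further results of \cite{BFP}, which we neither use nor reprove.

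Several later works overlap with Theorem~\ref{TH:main}. Building on \cite{BFP}, First \cite{First_GW} treats dimension $3$ for involutions of the first kind when $\ind A\leq 2$. Gille and Panin \cite{GP} treat local rings essentially smooth over a discrete valuation ring, and Guo \cite{Guo} treats quasi-split groups in dimension $2$. For quadratic forms, Tursunbaev \cite{Tur} removes all restrictions on the dimension by means of Gabber's alterations and Popescu's approximation theorem.

\medskip

The problem is to show that a hermitian space $P$ which has a Lagrangian over $F$ has one over $R$. In dimension $2$, we fix an element $t$ of the Jacobson radical such that $R/tR$ is regular. The rational Lagrangian specializes to a Lagrangian of $P/tP$, because $R/tR$ has dimension $1$. Its preimage $P'\subseteq P$ is again a unimodular space once the form is divided by $t$, and the rational Lagrangian is closer to being a direct summand of $P'$ than of $P$. By noetherian induction $P'$ has a Lagrangian, and after being moved into general position this is also a Lagrangian of $P$. Neither the degree of $A$ nor the type of $\sigma$ plays a role.

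This argument is our main contribution, and we have not found it in the literature. Its parts are familiar: $P'$ is a Hecke modification of $P$, akin to Kneser's neighbouring lattices; the iteration resembles N\'eron's smoothening \cite[Chapter~3]{BLR}; and the filtration in Lemma~\ref{LM:skew} is a Jantzen filtration.

In case (2) we follow \cite{BFP} in splitting $A$ by an extension of odd rank, and then use Jacobson's trace form to arrive at the injectivity of $W(R)\to W(F)$. For $\dim R\leq 4$, this injectivity is known from the work of Ojanguren \cite{Oja}, Pardon \cite{Pardon}, Balmer--Walter \cite{BW}, Balmer \cite{Balmer} and Balmer--Preeti \cite{BP}. We prove it in full. The strategy of shrinking supports to closed points and finishing with a Koszul complex comes from those works. We carry it out by algebraic surgery \cite{Ranicki} on complexes whose forms are unimodular in each degree, which makes triangular Witt groups, d\'evissage and spectral sequences unnecessary.

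\medskip

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:dim-two} deals with case (1). Sections~\ref{sec:quadratic} and~\ref{sec:odd}, which are independent of it, deal with case (2). Section~\ref{sec:GS} translates the results into statements about torsors.

\subsection*{Notation}

Rings are commutative, algebras need not be, and \emph{$2$ is a unit throughout}. Modules are finitely generated right modules. For a module $M$ over a ring $R$, we put $M^*=\Hom_R(M,R)$ and write $M_E$ for its base change to a ring $E$. If $\frakm$ is a maximal ideal, then $M(\frakm)=M/\frakm M$. Ranks and tensor products are taken over $R$ unless another ring is named.

\section{Preliminaries}\label{sec:prelim}

\subsection{Azumaya Algebras}

As in \cite{BFP}, an \emph{Azumaya $R$-algebra with involution} is an $R$-algebra $A$ with an $R$-linear involution $\sigma$ such that $A$ is Azumaya over its center $S$, the center is finite \'etale over $R$, and $R$ is the fixed ring of $\sigma|_S$. This notion is stable under base change. The letters $A,\sigma,S$ keep this meaning from now on.

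If $R$ is connected, then $S$ is $R$, or $R\times R$ with the exchange involution, or a connected quadratic \'etale $R$-algebra. For connected $S$, the index $\ind A$ is the greatest common divisor of the degrees of the algebras in the Brauer class $[A]\in\Br S$. We shall use two standard facts.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:sep} The algebras $A(\frakm)$ are semisimple. An $A$-module which is projective over $R$ is projective over $A$ \cite[Proposition~2.14]{Saltman}. Thus, an $A$-submodule of a projective $A$-module is a summand as soon as it is a summand over $R$.
\item\label{A:rank} If $X,Y$ are projective modules over an Azumaya algebra with connected semilocal center and $\rank X\leq\rank Y$, then $X$ is isomorphic to a summand of $Y$. Indeed, there is a surjection $Y\to X$ modulo the Jacobson radical, and it lifts.
\end{enumerate}

\subsection{Hermitian Spaces}

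It is convenient to let all forms take values in $R$. By a \emph{form} on an $A$-module $P$ we mean an $R$-bilinear map $b:P\times P\to R$ such that
\[
b(xa,y)=b(x,ya^\sigma)\qquad (x,y\in P,\ a\in A).
\]
We identify $b$ with the $A$-linear map $x\mapsto b(x,-):P\to P^*$, where $A$ acts on $P^*$ by $(\xi a)(y)=\xi(ya^\sigma)$, and call $b$ \emph{unimodular} if this map is bijective. A \emph{space} is a projective $A$-module with a unimodular symmetric form.

Spaces are the same thing as unimodular hermitian spaces over $(A,\sigma)$. Indeed, $\tau=\Tr_{S/R}\circ\Trd_{A/S}$ is $\sigma$-invariant and the pairing $\tau(aa')$ on $A$ is symmetric and perfect. Hence $\tau$ identifies $\Hom_A(P,A)$ with $P^*$, and $h\mapsto\tau\circ h$ is the required correspondence.

A \emph{sublagrangian} of a space $(P,b)$ is an $A$-module summand $M$ with $b(M,M)=0$. It is a \emph{Lagrangian} if $M=M^\perp$, or equivalently, if $\rank P=2\rank M$. The \emph{hyperbolic} space $\Hyp(M)$ is $M\oplus M^*$ with the form $(x+\xi,y+\eta)\mapsto\xi(y)+\eta(x)$. Since $2\in R^\times$, every sublagrangian $M$ gives an isometry
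\begin{equation}\label{EQ:sublag}
P\cong\Hyp(M)\perp M^\perp/M
\end{equation}
which is the identity on $M$; see \cite[I.3]{Knus}. The Witt group $W(A,\sigma)$ is the Grothendieck group of spaces modulo hyperbolic spaces, and $W(R)=W(R,\id)$.

When $R$ is semilocal, spaces satisfy Witt cancellation \cite{Keller}: $P\perp Q\cong P'\perp Q$ implies $P\cong P'$. We use this as follows.

\begin{lem}\label{LM:cancel}
Let $R$ be connected and semilocal. Then spaces with the same rank and the same Witt class are isometric, and a space with Witt class $0$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose that $S$ is connected, $P\perp\Hyp(X)\cong P'\perp\Hyp(Y)$ and $\rank P\geq\rank P'$. By \ref{A:rank}, $Y\cong X\oplus Z$ for some $Z$, so $P\cong P'\perp\Hyp(Z)$. This gives both assertions. If $S=R\times R$ and $e=(1,0)$, then any space $P$ has the Lagrangian $Pe$, which is determined by its rank according to \ref{A:rank} for the algebra $Ae$.
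\end{proof}

\section{Lagrangians in Dimension $2$}\label{sec:dim-two}

In this section we prove:

\begin{thm}\label{TH:dim-two}
Let $R$ be a regular semilocal domain of dimension $\leq 2$ with fraction field $F$, and let $P$ be a space over $(A,\sigma)$. If $P_F$ is hyperbolic, then so is $P$.
\end{thm}

We need two lemmas in order to move a Lagrangian into general position.

\begin{lem}\label{LM:skew}
Let $R$ be a discrete valuation ring with residue field $k$, and let $M,N$ be Lagrangians of a space $(P,b)$ such that $M\cap N=0$. Then the $A_k$-module $V=M_k\cap N_k$ carries a unimodular skew-symmetric form.
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer. For $i\geq 1$, put
\[
M_i=M\cap(N+\pi^iP)=\{m\in M: b(m,N)\subseteq\pi^iR\},
\]
and define $N_i$ by exchanging $M$ and $N$. These $A$-modules have the same image $V_i$ in $P_k$, and $V_1=V$. The pairing
\[
M_i\times N_i\to k,\qquad (m,n)\mapsto\pi^{-i}b(m,n)\bmod\pi
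\]
vanishes when $m\in\pi M$ or $n\in\pi N$, so it induces a form $\beta_i$ on $V_i$. This form is skew-symmetric: if $m,m'\in M$ are congruent modulo $\pi^iP$ to $n,n'\in N$, respectively, then
\[
b(m,n')+b(m',n)=-b(m-n,m'-n')\in\pi^{2i}R.
\]

Since $M\cap N=0$, the pairing $b:M\times N\to R$ has nonzero determinant. Choose $R$-bases $(m_j)$ of $M$ and $(n_j)$ of $N$ in which its matrix is diagonal, with entries $\pi^{a_j}$. The images of the $m_j$ with $a_j\geq i$ form a basis of $V_i$, as do the images of the corresponding $n_j$. In this pair of bases $\beta_i$ is diagonal, with entries $\pi^{a_j-i}\bmod\pi$. Its radical is therefore $V_{i+1}$, and $V_i=0$ for large $i$. Thus each $V_i/V_{i+1}$ carries a unimodular skew-symmetric form. As $A_k$ is semisimple, $V\cong\bigoplus_iV_i/V_{i+1}$.
\end{proof}

For the rest of the section, $R$ is as in Theorem~\ref{TH:dim-two}; we may assume that it is not a field. By the Chinese Remainder Theorem, there is $t\in R$ lying in $\frakm\smallsetminus\frakm^2$ for every maximal ideal $\frakm$. Write $\quo{X}=X/tX$ for any $R$-module $X$. The ring $\quo{R}$ is regular semilocal of dimension $\leq 1$, so it is a finite product of principal ideal domains, some of which may be fields. Torsion over $\quo{R}$ is understood factor by factor.

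\begin{lem}\label{LM:move}
Let $M$ be a Lagrangian of a space $(P,b)$ and let $N$ be a Lagrangian of $\quo{P}$ such that $\quo{M}\cap N=0$. Then $P$ has a Lagrangian $\Gamma$ with $\quo{\Gamma}+N=\quo{P}$.
\end{lem}

\begin{proof}
Identify $P$ with $\Hyp(M)$. For each maximal ideal $\frakm$, write $M(\frakm)=V\oplus V'$ as $A$-modules, where $V=M(\frakm)\cap N(\frakm)$. Lemma~\ref{LM:skew}, applied over $\quo{R}_\frakm$, gives a unimodular skew-symmetric form on $V$. (If $\quo{R}_\frakm$ is a field, then $V=0$.) Extend it to a form on $M(\frakm)$ with radical $V'$. Since $M$ is projective, these finitely many forms lift to a single form $e:M\to M^*$. Replacing $e$ by its skew-symmetric part, we may assume that $e$ is skew-symmetric. Then $\Gamma=\{x+e(x):x\in M\}$ is a Lagrangian of $P$.

Fix $\frakm$, and suppose that $x\in M(\frakm)$ and $x+e(x)\in N(\frakm)$. Pairing with $V\subseteq N(\frakm)$ gives $e(x,V)=0$, so $x\in V'$. Then $e(x)=0$, whence $x\in V\cap V'=0$. Thus $\Gamma(\frakm)\cap N(\frakm)=0$, and $\Gamma(\frakm)+N(\frakm)=P(\frakm)$ by counting dimensions. Now apply Nakayama's lemma.
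\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:dim-two}]
Let $L$ be the intersection of $P$ with a Lagrangian of $P_F$, and let $n=\dim_FL_F$. We keep the $A$-module $L$ fixed and let $P$ vary. Call a space $(P,b)$ \emph{admissible} if it contains $L$ as an $A$-submodule and $L=L^\perp$ in $P$. In that case $\rank P=2n$, and $x\mapsto b(x,-)|_L$ identifies $P/L$ with a submodule $I(P)$ of the noetherian module $L^*$. We shall show that every admissible $P$ has the following property:
\begin{equation}\label{EQ:claim}
\text{$P$ has a Lagrangian $M$ such that $L\subseteq M+tP$.}
\end{equation}
By noetherian induction, we may assume that this holds for all admissible $P'$ with $I(P')\supsetneq I(P)$.

\Step{1} We construct a new admissible space. Since $P/L$ is torsion-free, $L\cap tP=tL$, so $\quo{L}$ embeds in $\quo{P}$. It has rank $n$ over each factor of $\quo{R}$, because $L$ is free of rank $n$ at every height-one prime of $R$. Let $K/\quo{L}$ be the torsion submodule of $\quo{P}/\quo{L}$. Then $K$ is a totally isotropic $A$-submodule of rank $n$, and $\quo{P}/K$ is torsion-free, hence projective over $\quo{R}$. Thus $K$ is a Lagrangian of $\quo{P}$. Let $P'$ be its preimage in $P$, and put $b'=t^{-1}b$.

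Lift a basis of $\quo{P}$ adapted to $K$ to an $R$-basis $x_1,\dots,x_n,y_1,\dots,y_n$ of $P$, with the $x_i$ lifting a basis of $K$. Then $x_1,\dots,x_n,ty_1,\dots,ty_n$ is an $R$-basis of $P'$, and the Gram matrices of $(P,b)$ and $(P',b')$ have the shape
\[
\begin{bmatrix}t\alpha&\gamma\\ \gamma^{\mathrm{T}}&\delta\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\alpha&\gamma\\ \gamma^{\mathrm{T}}&t\delta\end{bmatrix},
\qquad \alpha,\gamma,\delta\in\mathrm{M}_n(R).
\]
They have the same determinant, so $(P',b')$ is a space by \ref{A:sep}. It is admissible, because $L\subseteq P'\subseteq P$. The second matrix also shows that $N=tP/tP'$, which is spanned by the images of the $ty_i$, is a Lagrangian of $\quo{P'}$.

\Step{2} To prove \eqref{EQ:claim}, it is enough to find a totally isotropic $A$-submodule $M\subseteq P'$ with $M+tP=P'$. Indeed, the $x_i$ can then be chosen in $M$. Their $R$-span is a totally isotropic summand of $P$ of rank $n$, so it is its own orthogonal complement, and therefore equals $M$. Hence $M$ is a Lagrangian of $P$, and $L\subseteq P'=M+tP$.

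\Step{3} If $L+tP=P'$, take $M=L$. Otherwise $I(P')\supsetneq I(P)$, because the isomorphism $P'/L\to I(P')$ carries $(L+tP)/L$ onto $I(P)$. So $P'$ has a Lagrangian $M'$ with $L\subseteq M'+tP'$. Inside $\quo{P'}$, we then have $\quo{L}\subseteq\quo{M'}$, and the quotient is torsion since both modules have rank $n$. Moreover, $\quo{L}\cap N=0$ because $L\cap tP=tL$. It follows that $\quo{M'}\cap N$ is torsion, hence $0$. By Lemma~\ref{LM:move}, $P'$ has a Lagrangian $M$ with $\quo{M}+N=\quo{P'}$, that is, with $M+tP=P'$.
\end{proof}

\section{Quadratic Forms in Dimension at Most $4$}\label{sec:quadratic}

Here $A=R$. We give a direct proof of the following known result.

\begin{thm}\label{TH:quadratic}
If $R$ is a regular semilocal domain of dimension $\leq 4$ with fraction field $F$, then $W(R)\to W(F)$ is injective.
\end{thm}

Let $R$ be such a ring. A \emph{complex} will mean a bounded cochain complex of projective $R$-modules. For a complex $X$, let $X^*$ be the dual complex, $\supp X$ the support of its cohomology, and $\ell_\frakp(X)$ the sum of the lengths of the $R_\frakp$-modules $\HH^j(X)_\frakp$. The module $[X,Y]$ of homotopy classes of chain maps commutes with localization. Recall also:

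\begin{enumerate}[label=(C\arabic*)]
\item\label{C:hom} If $X$ has cohomology only in degree $i$ and $Y$ has none in degrees $<i$, then $[X,Y]=\Hom(\HH^i(X),\HH^i(Y))$.
\item\label{C:dual} If $\frakp$ has height $c$, then $\Ext^c_{R_\frakp}(-,R_\frakp)$ is exact and length-preserving on modules of finite length, and the other $\Ext^j_{R_\frakp}(-,R_\frakp)$ vanish on them. Consequently, when $\ell_\frakp(X)<\infty$, there is a natural isomorphism
\[
\HH^j(X^*)_\frakp\cong\Ext^c_{R_\frakp}(\HH^{c-j}(X)_\frakp,R_\frakp).
\]
\end{enumerate}

A \emph{symmetric form} on a complex $C$ is a chain map $b:C\otimes C\to R$ which is symmetric in the graded sense. In other words, it consists of pairings $C^j\times C^{-j}\to R$ satisfying
\[
b(dx,y)+(-1)^{|x|}b(x,dy)=0,\qquad b(x,y)=(-1)^{|x||y|}b(y,x).
\]
We also regard $b$ as a chain map $C\to C^*$. If this map is bijective in every degree, we call $(C,b)$ a \emph{unimodular complex}. Then $C^0$ is a space and has a class $[C^0]\in W(R)$. This class is $0$ if $C$ is acyclic, for $dC^{-1}$ is then a summand of $C^0$ whose orthogonal complement is $\ker(d|_{C^0})=dC^{-1}$. The pullback of $b$ along a chain map $f:L\to C$ is denoted $b_f$.

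\begin{lem}[Surgery]\label{LM:surgery}
Let $(C,b)$ be a unimodular complex and let $f:L\to C$ be a chain map such that $b_f:L\to L^*$ is null-homotopic. Let $\frakp$ be a prime such that $\ell_\frakp(C)<\infty$ and $f_\frakp$ is injective on cohomology. Then there is a unimodular complex $D$ with
\[
[D^0]=[C^0],\qquad\supp D\subseteq\supp C\cup\supp L,\qquad\ell_\frakp(D)=\ell_\frakp(C)-2\ell_\frakp(L).
\]
\end{lem}

\begin{proof}
Let $E$ be the cone of $\id_L$ and let $j:L\to E$ be the inclusion. Evaluation makes $E\oplus E^*$ into a unimodular complex in which both summands are totally isotropic; denote its form by $\langle\,,\rangle$. This complex is contractible, and hyperbolic in degree $0$. Being null-homotopic, $b_f$ factors through $j$. Equivalently, there is a chain map $g:L\to E^*$ with $\langle jx,gy\rangle=b_f(x,y)$. By symmetry, $\langle gx,jy\rangle=b_f(x,y)$ as well. Therefore,
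\[
(f,\,j,\,-\tfrac12g):L\to\tilde{C}:=C\perp(E\oplus E^*)
\]
has totally isotropic image. It is split injective in each degree because $j$ is. Identify $L$ with its image and put $D=L^\perp/L$. This is a unimodular complex, and $[D^0]=[\tilde{C}^0]=[C^0]$ by \eqref{EQ:sublag}.

The assertion about supports follows from the exact sequences
\[
0\to L^\perp\to\tilde{C}\to L^*\to0,\qquad 0\to L\to L^\perp\to D\to0.
\]
After localizing at $\frakp$, the map $L\to\tilde{C}$ is injective on cohomology. Hence so is $L\to L^\perp$, while the dual map $\tilde{C}\to L^*$ is surjective on cohomology by \ref{C:dual}. Thus $\ell_\frakp$ is additive on both sequences. Finally, $\ell_\frakp(L^*)=\ell_\frakp(L)$ by \ref{C:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:quadratic}]
Let $P$ be a space with $P_F$ hyperbolic, and suppose that $[P]\neq0$.

\Step{1} There are unimodular complexes $C$ with $[C^0]=[P]$ and $C_F$ acyclic. To get one, place $P$ in degree $0$ and apply Lemma~\ref{LM:surgery}, with $\frakp=0$, to a free submodule $L\subseteq P$ such that $L_F$ is a Lagrangian. Among all such complexes, choose $(C,b)$ with minimal support $Z$. Since $[P]\neq0$, the closed set $Z$ is not empty. Let $\frakp$ be a minimal prime in $Z$ and let $c\geq1$ be its height. Keeping $Z$ fixed, we may further assume that $\ell_\frakp(C)$ is as small as possible.

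Let $i$ be the least integer with $\HH^i(C)_\frakp\neq0$. As $C\cong C^*$, we have $i\leq c-i$ by \ref{C:dual}. Let $L$ be any finite projective resolution of $R/\frakp$, shifted so that its cohomology lies in degree $i$. Applying \ref{C:hom} over $R_\frakp$ to a nonzero element in the socle of $\HH^i(C)_\frakp$ and clearing denominators, we obtain $f:L\to C$ such that $f_\frakp$ is injective on cohomology.

If $(b_f)_\frakp$ were null-homotopic, then $b_{sf}=s^2b_f$ would be null-homotopic for some $s\in R\smallsetminus\frakp$, and surgery on $sf$ would contradict the choice of $C$. So $(b_f)_\frakp$ is not null-homotopic. The cohomology of $L^*_\frakp$ has length one and lies in degree $c-i\geq i$. By \ref{C:hom}, we conclude that $c=2i$ and that $(b_f)_\frakp$ is a quasi-isomorphism. In particular, $c$ is $2$ or $4$.

\Step{2} Suppose that $c=2$. Then $L_\frakp$ is homotopy equivalent to the Koszul complex $K=(R_\frakp\to R_\frakp^2\to R_\frakp)$ in degrees $-1,0,1$, where $d(1)=(x,y)$ for a regular system of parameters $x,y$ of $R_\frakp$. Pulling back $b_f$ gives a symmetric form $K\to K^*$ which is a homotopy equivalence. The differentials of $K$ vanish modulo $\frakp$, so this form is unimodular. The vector $(x,y)\in K^0$ is isotropic, being a boundary. Hence the Gram matrix $\left[\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right]$ of $K^0$ satisfies
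\[
\alpha x^2+2\beta xy+\gamma y^2=0.
\]
But $x^2,xy,y^2$ are linearly independent in $\frakp^2R_\frakp/\frakp^3R_\frakp$, so $\alpha,\beta,\gamma\in\frakp R_\frakp$. This contradicts unimodularity.

\Step{3} Suppose that $c=4$, so that $\frakp$ is maximal. Choose $x_1,\dots,x_4\in R$ forming a regular system of parameters at $\frakp$, with $x_1$ in no other maximal ideal. We may take $L$ to be their Koszul complex, with $L^{2-j}=\bigwedge^jR^4$. The exterior product into $\bigwedge^4R^4=R$ is a unimodular symmetric form $w$ on $L$; its compatibility with $d$ is the Leibniz rule together with $\bigwedge^5R^4=0$. The space $L^0=\bigwedge^2R^4$ has the Lagrangian $e_1\wedge R^4$, where $e_1$ is the first basis vector.

By \ref{C:hom}, $[L,L^*]\cong R/\frakp$ is generated by $w$. Thus $b_f$ is homotopic to $uw$ for some $u\notin\frakp$, and we can take $u\in R^\times$ because $R$ is semilocal. Lemma~\ref{LM:surgery} now applies to
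\[
(f,\id):L\to C\perp(L,-uw).
\]
It gives $D$ with $[D^0]=[P]$, $\supp D\subseteq Z$ and $\ell_\frakp(D)=(\ell_\frakp(C)+1)-2$, again contradicting the choice of $C$.
\end{proof}

\section{Algebras of Odd Index}\label{sec:odd}

We reduce the case of odd index to Theorem~\ref{TH:quadratic}, beginning with split algebras. The main point of the next proof is a semilocal form of Jacobson's theorem on trace forms \cite{Jacobson}; compare \cite[Section~8]{First_octagon}.

\begin{prp}\label{PR:split}
Let $R$ be a regular semilocal domain of dimension $\leq4$ with fraction field $F$. If $[A]=0$ in $\Br S$, then $W(A,\sigma)\to W(A_F,\sigma_F)$ is injective.
\end{prp}

\begin{proof}
If $S=R\times R$, then $W(A,\sigma)=0$, as we saw in the proof of Lemma~\ref{LM:cancel}. Otherwise, $S$ is a regular semilocal domain and $A\cong\mathrm{M}_n(S)$. By the Skolem--Noether theorem, $\sigma$ is adjoint to a unimodular $\veps$-hermitian form on $S^n$ with $\veps^\sigma\veps=1$. If $S=R$ then $\veps=\pm1$, and if $S\neq R$ we can take $\veps=1$ by Hilbert's Theorem~90. Hermitian Morita theory \cite[I.9]{Knus} identifies $W(A,\sigma)$ with the Witt group of $\veps$-hermitian spaces over $(S,\sigma|_S)$, compatibly with base change. When $S=R$, this group is $0$ for $\veps=-1$, and Theorem~\ref{TH:quadratic} applies for $\veps=1$.

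We may therefore assume that $A=S\neq R$. Let $(P,b)$ be a nonzero space with $P_F$ hyperbolic; note that $\rank_SP\geq2$. By \eqref{EQ:sublag} and induction on the rank, it is enough to find a nonzero sublagrangian. If $h$ is the hermitian form corresponding to $b$, then $b(v,v)=2h(v,v)$. So $vS$ will do, provided that $b(v,v)=0$ and $v$ is nonzero modulo every maximal ideal of $S$.

By Theorem~\ref{TH:quadratic} and Lemma~\ref{LM:cancel}, $(P,b)$ is hyperbolic as a space over $(R,\id)$. It therefore contains an isotropic vector $z$ which is nonzero in each $P(\frakm)$. We claim that each $P(\frakm)$ contains an isotropic vector $v_\frakm$ which satisfies $b(z,v_\frakm)\neq0$ and is nonzero modulo every maximal ideal of $S(\frakm)$. If $S(\frakm)$ is a field, complete $z$ to a hyperbolic pair. Otherwise, the two factors of $S(\frakm)$ decompose $P(\frakm)$ as a hyperbolic space $X\oplus X^*$ over $R/\frakm$, with $\dim X\geq2$. Write the image of $z$ as $x+\xi$, where by symmetry $x\neq0$. Choose $\eta\in X^*$ with $\eta(x)\neq0$, and $0\neq y\in\ker\eta$. As $b(z,\eta\pm y)=\eta(x)\pm\xi(y)$, one of the vectors $\eta\pm y$ proves the claim.

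Lift all the $v_\frakm$ to a single $v'\in P$. Then $b(z,v')\in R^\times$, and
\[
v=v'-\frac{b(v',v')}{2b(z,v')}\,z
\]
is an isotropic vector which still lifts every $v_\frakm$.
\end{proof}

The following lemma appears in \cite[Section~7]{BFP}. Its proof uses Scharlau's transfer in the manner of Bayer-Fluckiger and Lenstra \cite{BL}.

\begin{lem}\label{LM:Springer}
If $R$ is semilocal and $E$ is a finite \'etale $R$-algebra of constant odd rank $r$, then $W(A,\sigma)\to W(A_E,\sigma_E)$ is injective.
\end{lem}

\begin{proof}
First, let $E$ be any $R$-algebra, \'etale or not, with a basis of the form $1,x,\dots,x^{2m}$, and let $s:E\to R$ be the coefficient of $x^{2m}$. The matrix $(s(x^{i+j}))$ has ones on the antidiagonal and zeros above it, so it is invertible. Composing forms with $s$ therefore takes spaces over $A_E$ to spaces over $A$, and it preserves Lagrangians. Apply this to $P_E$ for a space $P$ over $A$. If $U$ is the span of $1,\dots,x^{m-1}$, then $P\otimes U$ is a sublagrangian of the resulting space, with orthogonal complement $P\otimes(U\oplus Rx^m)$ and subquotient isometric to $P$. By \eqref{EQ:sublag}, we have found a left inverse to base change on Witt groups.

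Now let $E$ be as in the statement. Choose a monic $g\in R[X]$ of odd degree $\geq r^2$ which is irreducible modulo each maximal ideal with finite residue field, and put $R'=R[X]/(g)$. The residue fields of $R'$ at its maximal ideals have more than $r^2$ elements. An \'etale algebra of rank $r$ over such a field is generated by one element, because the discriminant of the characteristic polynomial is a nonzero polynomial of degree $r(r-1)$ on the algebra. Lifting generators, we get an $R'$-basis $1,x,\dots,x^{r-1}$ of $E\otimes R'$. By the first paragraph, base change along $R\to R'\to E\otimes R'$ is injective, and it factors through base change to $E$.
\end{proof}

\begin{thm}\label{TH:odd}
Let $R$ be a regular semilocal domain of dimension $\leq4$ with fraction field $F$. If $\ind A$ is odd, then $W(A,\sigma)\to W(A_F,\sigma_F)$ is injective.
\end{thm}

\begin{proof}
As before, we may assume that $S$ is connected. Choose $B\in[A]$ of odd degree $n$, and $z\in B$ whose reduced characteristic polynomial $\chi$ is separable modulo every maximal ideal of $S$. This can be done one residue field at a time: over an infinite field take a general element, and over a finite field, where $B$ splits, take a companion matrix. Then $T=S[z]\cong S[X]/(\chi)$ is an \'etale subalgebra of rank $n=\deg B$ over $S$, so $B\otimes_ST\cong\End_T(B)$.

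Let $\Spec E$ be the Weil restriction of $\Spec T$ from $S$ to $R$. The $R$-algebra $E$ is finite \'etale, of rank $n$ if $S=R$ and of rank $n^2$ otherwise. It comes with an $S$-algebra homomorphism $T\to S_E$, so $[A_E]=0$ in $\Br S_E$. Moreover, $E$ is a finite product of regular semilocal domains of dimension $\leq4$, each containing $R$. A class in $W(A,\sigma)$ which vanishes over $F$ thus vanishes over $E$ by Proposition~\ref{PR:split}, and is $0$ by Lemma~\ref{LM:Springer}.
\end{proof}

\section{The Grothendieck--Serre Conjecture}\label{sec:GS}

It remains to pass from Witt groups to torsors. This step is standard; compare \cite[Proposition~8.7]{First_octagon}.

\begin{thm}\label{TH:GS}
Under the hypotheses of Theorem~\ref{TH:main}:
\begin{enumerate}[label=(\roman*)]
\item spaces over $(A,\sigma)$ which become isometric over $F$ are isometric;
\item $\HH^1_{\et}(R,\uU(A,\sigma))\to\HH^1_{\et}(F,\uU(A,\sigma))$ is injective;
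\item $\HH^1_{\et}(R,\uU^0(A,\sigma))\to\HH^1_{\et}(F,\uU^0(A,\sigma))$ has trivial kernel.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The map $W(A,\sigma)\to W(A_F,\sigma_F)$ is injective, by Theorem~\ref{TH:dim-two} in case (1) and by Theorem~\ref{TH:odd} in case (2). Now use Lemma~\ref{LM:cancel}.

(ii) The group $\uU(A,\sigma)$ is the automorphism group scheme of the hermitian space $(A,(x,y)\mapsto x^\sigma y)$. By descent, its torsors correspond to the spaces which are \'etale locally isometric to this one, so (ii) follows from (i).

(iii) We have $\uU^0(A,\sigma)=\uU(A,\sigma)$ unless $\sigma$ is orthogonal. In that case $S=R$, and there is an exact sequence
\[
1\to\uU^0(A,\sigma)\to\uU(A,\sigma)\xrightarrow{\Nrd}\mu_2\to1.
\]
By (ii) and the cohomology sequence, a $\uU^0(A,\sigma)$-torsor with an $F$-point is isomorphic to the fiber of $\Nrd$ over an element of $\mu_2(R)=\{\pm1\}$. The fiber over $1$ is trivial. If the fiber over $-1$ has an $F$-point, then $A_F$ is split, by Kneser's lemma on improper isometries \cite[Lemma~2.6.1b]{Kneser}. Since $R$ is regular, $\Br R\to\Br F$ is injective \cite[Theorem~7.2]{AG}. Hence $A\cong\mathrm{M}_n(R)$, and $\sigma$ is adjoint to a unimodular symmetric form $b$ on $R^n$. As $R$ is semilocal, there is a vector $v$ with $b(v,v)\in R^\times$. The reflection in $v$ is an $R$-point of the fiber over $-1$.
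\end{proof}

\begin{remark}
In case (2), the bound on $\dim R$ enters only through Theorem~\ref{TH:quadratic}. Replacing that theorem with \cite[Corollary~6.3]{Tur}, which asserts the injectivity of $W(R)\to W(F)$ for every regular semilocal domain with $2\in R^\times$, gives Theorem~\ref{TH:GS} for algebras of odd index in any dimension. Nothing above depends on that preprint.
\end{remark}

\end{document}
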